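\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bG}{{\bf G}}
\newcommand{\ez}{{\bf e}_z}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hc}{H_{\rm c}}

\begin{document}

\title{Transverse force on a quantized vortex in a superconductor with a closed or open Fermi surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a superclean superconductor with a closed Fermi surface, the transverse force on a vortex is fixed by the carrier density and does not depend on the vortex core. We derive this force from the Bogoliubov--de Gennes equations of a crystal with any regular Fermi surface, closed or open, in the limit of a coherence length much larger than the lattice constant. The force per layer is ${\bf f}=(\hbar/2\pi)\sum_j S_j\,\ez\times{\bf V}$. Here ${\bf V}$ is the vortex velocity, and $S_j$ is the signed area of the $j$th Fermi curve after a drift, uniform in the precession time of the core states, has been subtracted. For closed pockets this is the Magnus force. For open sheets the force is not universal: at fixed band structure and filling it can have either sign, depending on the core profile. Open sheets also give the vortex an elastic restoring force in one direction.
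\end{abstract}

\maketitle

The Hall effect of a type-II superconductor in the flux-flow state is controlled by the forces on a single moving vortex. For a vortex at $\bR(t)$, with its circulation along $\ez$, these are usually collected in the equation of motion
\begin{equation}
M\,\ddot\bR=-\eta\,\dot\bR+\gamma\,\ez\times\dot\bR+{\bf f}_{\rm p}+{\bf f}_{\rm d},
\label{eom}
\end{equation}
where ${\bf f}_{\rm p}$ and ${\bf f}_{\rm d}$ are pinning and driving forces. Our subject is the coefficient $\gamma$ in a crystal without disorder.

Thouless, Ao, and Niu \cite{TAN} found that in a uniform neutral superfluid $\gamma$ is independent of the structure of the core. Geller, Wexler, and Thouless \cite{GWT} (GWT) extended the argument to a charged fluid and obtained $\gamma=\frac12hn$ for one flux quantum, with $n$ the total electron density. They showed that this universal value survives a lattice whose spacing $b$ is much smaller than the coherence length $\xi$, provided the electrons lie near the bottom of a band with an isotropic effective mass. Quasiclassical kinetic theory gives the generalization to closed electron and hole pockets, $\gamma=\frac12h(n_{\rm e}-n_{\rm h})$ \cite{Kopnin}. Berg, Huber, and Lindner \cite{BHL} argued that the Berry phase of a vortex taken around a unit cell is $\pi nb^2$ modulo $2\pi$, and at weak coupling they located the jump from electron to hole behavior at the van Hove filling. Their argument for the jump requires fourfold symmetry. Without it, as they note, the two regimes are separated by a range of fillings with an {\it open} Fermi surface. Volovik \cite{Volovik} had earlier discussed open orbits as the stage that must connect the electron and hole formulas. We know of no microscopic calculation of $\gamma$ in that range.

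In this paper we calculate the force for any regular Fermi surface, and for any number of bands, in the limit $\xi/b\to\infty$. Consider one layer, and orient each of its Fermi curves so that the occupied states lie on the left. A quasiparticle bound to the core precesses slowly along such a curve. Parametrize the $j$th curve by the time $\theta$ that this precession takes. With period $\Theta_j$ we then have $\bk(\theta+\Theta_j)=\bk(\theta)+\bG_j$, where $\bG_j$ is zero for a closed pocket and a reciprocal lattice vector for an open sheet. In both cases
\begin{equation}
\tilde\bk(\theta)=\bk(\theta)-\bG_j\,\theta/\Theta_j-{\rm const}
\end{equation}
is a closed curve, and we choose the constant so that its mean is zero. We find
\begin{equation}
\gamma=\frac{\hbar}{2\pi}\sum_jS_j,\qquad S_j=\oint\tilde k_x\,d\tilde k_y .
\label{main}
\end{equation}
For closed pockets the parametrization drops out. Equation (\ref{main}) then gives $\frac12h(n_{\rm e}-n_{\rm h})$, and for a single electron pocket it is the GWT result. For open sheets the parametrization matters, and we shall see that even the sign of $\gamma$ depends on the core. The condition $\xi\gg b$ is therefore not sufficient for universality.

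Several ingredients are taken from earlier work. The core levels are those of Caroli, de Gennes, and Matricon \cite{CdGM}. Their precession was described by Stone \cite{Stone} and, for anisotropic systems, by Kopnin and Volovik \cite{KV}. Forces have been calculated from transitions between core levels in Refs.~\cite{vO,AZ}, and the subtraction of a drift from an open orbit is familiar from the magnetotransport of normal metals \cite{LAK}. What is new is the force law for open sheets, together with a derivation that assumes no kinetic equation and bounds the contribution of all the other states. The latter is of some interest for closed pockets too, because the contribution of the discrete levels was not found in a more recent microscopic calculation \cite{MC}.

We set $\hbar=b=k_{\rm B}=1$ and write $\delta=1/\xi$ and $\bx=\delta({\bf r}-\bR)$. The Bogoliubov--de Gennes Hamiltonian on a two-dimensional lattice is
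\begin{equation}
H=\begin{pmatrix}\ve(\bk-{\bf a})&\Delta\\ \Delta^*&-\ve(\bk+{\bf a})\end{pmatrix},\qquad
\Delta=\delta\,g(\bx)\,(x_1+ix_2),\qquad {\bf a}=\delta\,A(\bx)\,\ez\times\bx .
\label{H}
\end{equation}
Here $\ve(\bk)$ is any finite-range hopping Hamiltonian, measured from the Fermi level; it is a matrix if there are several orbitals per site. The vector potential ${\bf a}$ includes the charge and enters through Peierls phases. The factor $\delta$ in $\Delta$ expresses the BCS relation between the gap and $\xi$. The functions $\ve$, $g$, and $A$ are held fixed as $\delta\to0$, and we make three assumptions.

(i) The Fermi surface is regular. It consists of disjoint smooth curves, on each of which one nondegenerate band crosses zero with a velocity $\bv\neq0$. We write $v=|\bv|$, and $\bt=\ez\times\bv/v$ for the unit tangent.

(ii) The vortex is smooth and screened. The functions $g>0$ and $A$ are smooth and real, and at large $|\bx|$ the differences $|\bx|g-\Delta_\infty$ and $2|\bx|^2A-1$ decay, with their derivatives, faster than any power. Here $\Delta_\infty>0$. Circular symmetry is not required.

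(iii) The Doppler shift is smaller than the local gap: $v_{\max}\sup|A/g|<1$, where $v_{\max}$ is the largest Fermi velocity. This holds when the penetration depth is a sufficiently large multiple of $\xi$.

Let the fields in (\ref{H}) be moved rigidly with velocity ${\bf V}$. They are accompanied by the scalar potential ${\bf V}\cdot{\bf a}\,\tau_3$, with $\tau_3={\rm diag}(1,-1)$, which leaves the distant superconductor undisturbed. The gauge-invariant force that the electrons exert on the pair potential and on the flux is $-{\bf W}$, where
\begin{equation}
{\bf W}=\nabla_RH+i[{\bf a}\tau_3,H].
\label{W}
\end{equation}
This operator contains only $(\nabla-2i{\bf a})\Delta$ and the magnetic field. By (ii), therefore,
\begin{equation}
\|\ax^2\,{\bf W}\|\le C\delta^2,\qquad \ax\equiv(1+|\bx|^2)^{1/2}.
\label{Wbound}
\end{equation}
The induced electric field also acts on any net charge, but this force vanishes as $\delta\to0$. Indeed the flux is fixed, and since $H-\ve\tau_3=O(\delta)$ the density on each site tends to its neutral normal-state value.

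Write the density matrix as $f(H)+\varrho$, with $f$ the Fermi function. To first order in ${\bf V}$, in the eigenbasis of $H$,
\[
i\dot\varrho_{nm}=(E_n-E_m)\varrho_{nm}-i\,{\bf V}\cdot{\bf W}_{nm}\frac{f_n-f_m}{E_n-E_m}.
\]
The equilibrium force $-\Tr{\bf W}f(H)$ is periodic in $\bR$ and belongs to ${\bf f}_{\rm p}$. For ${\bf V}\propto e^{-izt}$ the remaining force is $-\Tr W_\alpha\varrho=-\Lambda_{\alpha\beta}V_\beta$, with
\begin{equation}
\Lambda_{\alpha\beta}(z)=-\sum_{nm}\frac{f_n-f_m}{E_n-E_m}\;\frac{i\,(W_\alpha)_{mn}(W_\beta)_{nm}}{z-E_n+E_m}.
\label{kubo}
\end{equation}
The sums include the continuum. If $T=0$ and $H$ has a gap at zero energy, then $\Lambda(0)$ is antisymmetric and $\gamma=\Lambda_{xy}(0)$.

We can now state the result precisely. At a point of the Fermi surface define
\begin{equation}
\phi(\rho)\propto\exp\Big[-\int_0^\rho v\rho'\,g(\bv\rho')\,d\rho'\Big],\qquad
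\omega=\int_{-\infty}^{\infty}\!d\rho\;\phi(\rho)^2\,\big[g(\bv\rho)+vA(\bv\rho)\big],
\label{omega}
\end{equation}
with $\int\phi^2d\rho=1$. By (iii), $\omega>0$. The precession time, in units of $\delta^{-2}$, is given by $d\theta=ds/\omega$, where $s$ is arc length. Thus $\bk'\equiv d\bk/d\theta=\omega\bt$. Each curve also has a quantization phase $\varphi_j$, independent of $\bR$. For a single band $\varphi_j=\pi$ on a closed curve and $\varphi_j=0$ on an open one. We prove two statements.

{\it (a) Let $T=0$, and let $\bR\cdot\bG_j-\varphi_j\notin2\pi\mathbb Z$ for every $j$. Then $H$ has a gap of order $\delta^2$, and $\gamma$ tends to (\ref{main}) as $\delta\to0$, locally uniformly in $\bR$.}

{\it (b) Let $T=\delta^2T_0$ with any fixed $T_0>0$, and let ${\rm Im}\,z>0$. Then the average of $\Lambda$ over $\bR$ in a unit cell satisfies}
\begin{equation}
\lim_{\delta\to0}\overline{\Lambda_{\alpha\beta}(\delta^2z)}
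=\frac1{2\pi}\sum_j\int_0^\infty\!dt\,e^{izt}\int_0^{\Theta_j}\!d\theta\;k'_\alpha(\theta-t)\,k'_\beta(\theta).
\label{kernel}
\end{equation}
For a single band, statement (a) excludes no position at all if the Fermi surface is closed. If it is open, only the lattice rows perpendicular to $\bG_j$ are excluded. A vortex moving parallel to these rows and between them therefore has a true adiabatic limit.

The derivation rests on two facts, which are proved in the Appendix. The first concerns the low-lying states. They are described by the operator
\begin{equation}
\hc=i\partial_\theta-\bR\cdot\bk'(\theta)+U(\theta),
\label{Hc}
\end{equation}
acting on functions on the Fermi curves that are antiperiodic on closed curves and periodic on open ones. The real function $U$ does not depend on $\bR$, and it vanishes for a single band. On any bounded interval whose end points are not eigenvalues of $\hc$, the eigenvalues of $H/\delta^2$ converge, with their multiplicities, to those of $\hc$. Along subsequences there are corresponding orthonormal eigenfunctions $\chi_n$ of $\hc$ such that
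\begin{equation}
\delta^{-2}\,{\bf W}_{nm}\to-\langle\chi_n|\bk'|\chi_m\rangle .
\label{Wlimit}
\end{equation}
The second fact bounds the contribution of all the other states. For $L\ge1$, uniformly in $\bR$,
\begin{equation}
\sum_{|E_n|>L\delta^2}\ \sum_m\frac{|{\bf W}_{nm}|^2}{E_n^2}\le C\Big(\frac1L+\delta\Big).
\label{tail}
\end{equation}

We first show that the limit may be taken term by term in (\ref{kubo}). Put $e_n=E_n/\delta^2$, and consider a pair with $|e_n|\ge|e_m|$ and $|e_n|>L\ge4|z|$. If $|e_n-e_m|\ge|e_n|/2$, the factor multiplying the matrix elements is at most $C/E_n^2$. In case (a) only pairs of opposite sign contribute, so this covers all pairs. In case (b) the remaining pairs have energies of the same sign and of magnitude at least $|e_n|/2$. Their factor is at most $\delta^{-4}e^{-|e_n|/2T_0}/(T_0\,{\rm Im}\,z)$, which is again less than $C/E_n^2$. By (\ref{tail}), these pairs together contribute $O(L^{-1}+\delta)$. Letting $\delta\to0$ and then $L\to\infty$, we may therefore replace $H$ by $\hc$ and ${\bf W}$ by $-\bk'$.

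Different curves then contribute separately. On one curve, with $\Omega=2\pi/\Theta$, the eigenfunctions and eigenvalues of $\hc$ are
\begin{equation}
\chi_n=\Theta^{-1/2}\exp\Big[-i\bR\cdot\bk(\theta)+i\!\int_0^\theta\! U-i\lambda_n\theta\Big],\qquad
\lambda_n=n\Omega+\frac{\varphi-\bR\cdot\bG}{\Theta},
\label{levels}
\end{equation}
where $\varphi=\oint U\,d\theta$ on an open curve and $\varphi=\pi+\oint U\,d\theta$ on a closed one. This gives the gap in (a). Expand $\bk'=\sum_q{\bf c}_qe^{iq\Omega\theta}$, so that ${\bf c}_0=\bG/\Theta$ and $\langle\chi_m|\bk'|\chi_{m+q}\rangle={\bf c}_q$. For $q\ne0$ the sum over $m$ telescopes,
\[
-\sum_m\frac{f_{m+q}-f_m}{q\Omega}=\frac1\Omega ,
\]
at every temperature and position. For $q=0$ the corresponding sum is $-\sum_mf'(\lambda_m)$. It vanishes in case (a). In case (b) it matters only if $\bG\neq0$, and then its cell average is also $1/\Omega$, because $\bR\cdot\bG$ is uniformly distributed modulo $2\pi$. Each curve thus contributes
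\begin{equation}
\Lambda_{\alpha\beta}=\frac i\Omega\sum_q\frac{c_{q\alpha}\,c^*_{q\beta}}{z-q\Omega},
\label{harmonics}
\end{equation}
with the term $q=0$ absent in case (a). The full sum is the Fourier series of (\ref{kernel}), which proves (b). Since $\tilde\bk=\sum_{q\ne0}{\bf c}_qe^{iq\Omega\theta}/(iq\Omega)$, we also have
\[
S=\Theta\sum_{q\ne0}\frac{c_{qx}\,c^*_{qy}}{iq\Omega}.
\]
In case (a) this is $2\pi$ times the $xy$ component of (\ref{harmonics}) at $z=0$, which proves (a).

The other coefficients in (\ref{eom}) follow by expanding (\ref{harmonics}) at frequencies below the level spacing. There is no friction, and the force exerted by the electrons during a small displacement $\bR-\bR_0$ is
\begin{equation}
{\bf f}=-\kappa\,(\bR-\bR_0)+\gamma\,\ez\times\dot\bR-M\,\ddot\bR,\qquad
\kappa_{\alpha\beta}=\frac{\delta^2}{2\pi}\sum_j\frac{G_{j\alpha}G_{j\beta}}{\Theta_j},\qquad
M_{\alpha\beta}=\frac1{2\pi\delta^2}\sum_j\oint\tilde k_\alpha\tilde k_\beta\,d\theta ,
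\label{fulleom}
\end{equation}
with $\gamma$ again given by (\ref{main}). For closed pockets $M$ is the known core mass \cite{KVi}. The stiffness $\kappa$ is peculiar to open sheets, and its origin is visible in (\ref{levels}). A displacement along $\bG$ raises all the levels of one sheet and lowers those of the opposite sheet. When the occupations cannot relax, this costs an energy quadratic in the displacement.

For open sheets (\ref{main}) is in general not equal to $\pi n$ modulo $2\pi$. This does not conflict with Ref.~\cite{BHL}. The Berry phase considered there is an integral over the whole cell at $T=0$, and it includes the lines excluded in (a), on which levels of the two sheets meet at zero energy.

To show that the force is not universal, consider weakly coupled chains, $\ve=\ve_\parallel(k_x)-2t_\perp\cos k_y$, where $\ve_\parallel$ is even and vanishes only at $\pm k_{\rm F}$. Let $v_0=\ve_\parallel'(k_{\rm F})>0$, $\nu=\ve_\parallel''(k_{\rm F})/v_0\neq0$, and $\sigma=2t_\perp/v_0\ll1$. The right-hand sheet has $\bG=2\pi{\bf e}_y$ and the shape
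\begin{equation}
k_x=k_{\rm F}+\sigma\cos k_y-\tfrac12\nu\sigma^2\cos^2k_y+O(\sigma^3).
\label{sheet}
\end{equation}
The two sheets contribute equally. Denoting averages over $k_y$ by angular brackets, we obtain from (\ref{main})
\begin{equation}
\gamma=2\Big[\langle k_x\rangle-\frac{\langle k_x\,d\theta/dk_y\rangle}{\langle d\theta/dk_y\rangle}\Big].
\label{chains}
\end{equation}
For a circular vortex $\omega$ depends only on $v=v_0(1+\nu\sigma\cos k_y)+O(\sigma^2)$, and $ds/dk_y=1+O(\sigma^2)$. Since $\gamma$ is even in $\sigma$,
\begin{equation}
\gamma=\nu\sigma^2\,\frac{d\ln\omega}{d\ln v}+O(\sigma^4).
\label{weak}
\end{equation}
The Magnus value would instead be $\pi n\simeq2k_{\rm F}$.

Suppose that $g$ decreases with the radius $r=|\bx|$, as it does for $g=\Delta_\infty\tanh(r)/r$. If $A$ is neglected, $\omega$ is the mean of $g(r)$ with the weight $e^{-2Q(r)/v}dr$, where $Q=\int_0^rr'g\,dr'$. Then $d\omega/dv$ is $2/v^2$ times the covariance of $g$ and $Q$, which is negative because $Q$ increases. By continuity $d\omega/dv<0$ for all sufficiently large penetration depths, so that at small $\sigma$ the sign of $\gamma$ is opposite to that of $\nu$. The high-field Hall conductivity of the normal metal is given by the same area construction with $d\theta=ds/v$ \cite{LAK,YZ}, which corresponds to $d\ln\omega/d\ln v=1$. The vortex and the normal metal thus have opposite Hall signs, in the absence of any scattering.

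Now keep the band and $A$ fixed, and multiply $g$ by a large constant. The function $\phi$ concentrates at $\rho=0$, and $\theta$ becomes proportional to arc length. From (\ref{sheet}), $ds/dk_y=1+\frac12\sigma^2\sin^2k_y-\nu\sigma^3\sin^2k_y\cos k_y+O(\sigma^4)$, and (\ref{chains}) tends to
\begin{equation}
\gamma=\tfrac3{16}\,\nu\sigma^4+O(\sigma^6).
\label{strong}
\end{equation}
This has the sign of $\nu$. For a fixed small $\sigma$ there are consequently two vortices satisfying (i)--(iii), in the same band and at the same filling, on which the transverse forces point in opposite directions.

We close with the range of validity. For a straight vortex perpendicular to the layers of a three-dimensional crystal, each $k_z$ gives a problem of the form (\ref{H}); we have not assumed that $\ve$ is even in $\bk$. If every section of the Fermi surface is regular, the estimates are uniform in $k_z$, and the force per unit length follows by integrating with $dk_z/2\pi$. Singular sections are not covered. Unlike the many-body argument of GWT, our calculation uses mean-field theory, at temperatures far below the bulk gap. The profiles $g$ and $A$ are arbitrary within (ii) and (iii), but they are prescribed. We have not solved the gap equation, and structure in $\Delta$ on the scale of the Fermi wavelength is excluded.

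\appendix*
\section{Core states in the limit $\xi\gg b$}

Here we prove the convergence to (\ref{Hc}), together with (\ref{Wlimit}) and (\ref{tail}). We treat one band first. The positive constants $C$ and $c$ are independent of small $\delta$ and of $\bR$, which may be taken in one unit cell. In the limits below $\bR$ may be replaced by a convergent sequence, which gives the local uniformity in (a).

{\it Notation.} Define $\btau=(\tau_1,\tau_2)$ as the Hermitian off-diagonal matrices for which ${\bf u}\cdot\btau$ has upper right entry $u_1+iu_2$. Then $\tau_3\,{\bf u}\cdot\btau=-i(\ez\times{\bf u})\cdot\btau$. In momentum space ${\bf r}=i\nabla_k$. To a symbol $F(\bk,\bx)=\sum_{\bf l}F_{\bf l}(\bx)e^{-i\bk\cdot{\bf l}}$ we assign the operator
\[
[\Op(F)\psi]({\bf r})=\sum_{\bf l}F_{\bf l}(\bx-\delta{\bf l}/2)\,\psi({\bf r}-{\bf l}).
\]
A smooth symbol has order $d$ if each of its derivatives containing $n$ differentiations in $\bx$ is bounded by $C\ax^{d-n}$. Symbols of order zero give bounded operators. Taylor's formula gives the usual product rule \cite{Zworski}: the symbol of $\Op(F)\Op(F')$ is
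\begin{equation}
FF'+\frac{i\delta}2\big(\nabla_xF\cdot\nabla_kF'-\nabla_kF\cdot\nabla_xF'\big)+\cdots ,
\label{product}
\end{equation}
where each power of $\delta$ lowers the order by one, in the remainder as well. In operator identities, $O(\delta^n)$ means $\delta^n$ times an operator of order zero. This class is preserved under conjugation by powers of $\ax$. A Hermitian symbol of order zero that is bounded below by $c$ gives an operator bounded below by $c/2$ for small $\delta$, as one sees by writing $F-3c/4$ as a square.

Expanding the Peierls phases, we find that the symbol of $H$ is
\begin{equation}
\ve\tau_3+\delta\big[g\,\bx\cdot\btau+A\,(\ez\times\bv)\cdot\bx\big]+\delta^2\tau_3F_2+\delta^3F_3 ,
\label{symbol}
\end{equation}
where $F_2$ is a scalar. The symbols $g$, $F_2$, and $F_3$ have order $-1$, and $A$ has order $-2$. Also $g\ge c/\ax$.

Choose a thin tube around the Fermi curves, on which $\bt=\ez\times\bv/v$ is smooth and (iii) still holds. Multiply $\bt$ by a cutoff just outside the tube, so that $\bt\cdot\bv=0$ everywhere. Let $\zeta(\bk)$ be a cutoff supported inside the tube and equal to one near the curves. By (\ref{product}), the values of a symbol outside the tube do not matter, to any order in $\delta$, when it acts on $\zeta\psi$. Put
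\[
\Gamma=\bt\cdot\btau,\quad P_\pm=\tfrac12(1\pm\Gamma),\quad y=\bt\cdot\bx,\quad Y=\delta^{-1}\Op(y),\quad Z=\Op(y\Gamma),\quad w=g+vA\,\Gamma .
\]
On the tube $P_\pm$ are projections, and $Y$ is the impact parameter. Both $\Gamma$ and $Z$ anticommute exactly with $\ve\tau_3$, the latter because $\bt\cdot\bv=0$. From (\ref{product}) and (\ref{symbol}) we obtain, on the tube,
\begin{align}
\{\Gamma,H\}&=\delta^2\{Y,\Op(w)\}+\delta^2\Op(\tau_3F_4)+O(\delta^3),\label{anti1}\\
\{Z,H\}&=2\delta^3\,Y\Op(w)Y+\delta^2\Op(\tau_3F_5)+O(\delta^3).\label{anti2}
\end{align}
Here $F_4$ and $F_5$ are scalars of order zero, which arise from commutators of $\tau_1$ and $\tau_2$ in the first-order term of (\ref{product}).

{\it Localization.} Let $\Pi$ be the spectral projection of $H$ on $|E|\le c_0\delta$, with $c_0=\Delta_\infty/4$. We claim that
\begin{equation}
\|\ve\,\Pi\|\le C\delta,\qquad\|\ax\,\Pi\|\le C .
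\label{loc}
\end{equation}
The first bound follows from $H=\ve\tau_3+O(\delta)$. For the second, let $H_0=\ve\tau_3+\delta g\,\bx\cdot\btau$. Then $H_0^2=\ve^2+\delta^2g^2|\bx|^2$ up to $\delta^2$ times a term of order $-1$, while $H-H_0$ is $\delta$ times a term of order $-1$. Hence $\|H\psi\|\ge2c_0\delta\|\psi\|$ if $\psi$ is supported in $|\bx|>\ell$, for a large fixed $\ell$. Let $F(\bx)$ be bounded, vanish for $|\bx|\le\ell$, and have Lipschitz constant one. Since $\|[H,F]\|\le C\delta$,
\[
2c_0\delta\|F\Pi\|\le\|HF\Pi\|\le c_0\delta\|F\Pi\|+C\delta .
\]
Letting $F$ increase to $\max(|\bx|-\ell,0)$ proves (\ref{loc}). In particular $\Pi$ has finite rank.

{\it Bound on the impact parameter.} For $\psi$ in the range of $\Pi$ define
\[
N=\|\psi\|+\delta^{-2}\|H\psi\|,\qquad\hat\psi=\zeta\psi,\qquad\psi_-=P_-\hat\psi,\qquad X=\|g^{1/2}Y\hat\psi\| .
\]
Apply (\ref{loc}) to $\psi$ and to $H\psi$, and use $[H,\zeta]=O(\delta^2)$. This gives $\|\psi-\hat\psi\|\le C\delta\|\psi\|$ and $\|\ax H\hat\psi\|\le C\delta^2N$. We shall show that
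\begin{equation}
X+\delta^{-1}\|\psi_-\|\le CN .
\label{apriori}
\end{equation}

Since $H\psi_-=P_+H\hat\psi-\frac12\{\Gamma,H\}\hat\psi$, Eq.~(\ref{anti1}) gives $\|H\psi_-\|\le C\delta^2(N+X)$. For a lower bound we use the bounded multiplier $D=\bx\cdot\btau/\ax$. By (\ref{product}), the symbol of $\{D,H\}$, projected with $P_-$ on both sides, is
\[
\delta\Big[\frac{v(1+y^2)}{\ax^3}+\frac{2(g|\bx|^2-vAy^2)}{\ax}\Big]P_-+O(\delta^2).
\]
By (ii) and (iii) the bracket is bounded below by a positive constant. Hence $c\delta\|\psi_-\|^2\le2\|\psi_-\|\,\|H\psi_-\|$, and so
\begin{equation}
\|\psi_-\|\le C\delta(N+X).
\label{minus}
\end{equation}

Next take the expectation value of (\ref{anti2}) in $\hat\psi$. Because $Z=\delta\,\Gamma Y+O(\delta)$, the left side is at most $C\delta(X+N)\|\ax H\hat\psi\|\le C\delta^3(X+N)N$. On the right side,
\[
\Op(w)=g^{1/2}\big[1+(A/g)\,v\Gamma+O(\delta)\big]g^{1/2}\ge cg
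\]
by (iii), so the first term is at least $c\delta^3X^2$. Because $P_+\tau_3P_+=0$, the other terms are bounded by $C\delta^2(\|\psi_-\|+\delta\|\psi\|)\|\psi\|$. With (\ref{minus}) we obtain $X^2\le C(X+N)N$, and (\ref{apriori}) follows.

{\it Counting of states.} Use coordinates $(s,\ve)$ on the tube, with $s$ constant along the gradient lines of $\ve$ and equal to arc length on the Fermi curves. Write $d^2k=J\,ds\,d\ve$ and $p=\ve/\delta$, and define the rescaled function
\[
({\cal J}\psi)(s,p)=(\delta J)^{1/2}\,(\zeta\psi)(s,\delta p),
\]
whose norm is $\|\zeta\psi\|$. In these variables
\[
Y=\tfrac12\{\bt\cdot\nabla_ks,\,i\partial_s\}-\bR\cdot\bt,\qquad v^{-2}\,\bv\cdot\bx=i\partial_p+O(\delta),
\]
where $\bt\cdot\nabla_ks=1+O(\delta p)$. For $\psi$ in the range of $\Pi$ let $\psi^\flat={\cal J}(g\psi)$. Equations (\ref{loc}) and (\ref{apriori}) give
\begin{equation}
\|\partial_s\psi^\flat\|\le CN,\qquad\|\partial_p\psi^\flat\|+\|p\,\psi^\flat\|\le C\|\psi\|,\qquad\|\psi^\flat\|\ge c\|\psi\|.
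\label{flat}
\end{equation}
The last bound uses $\|\psi\|^2\le\|g\psi\|\,\|g^{-1}\psi\|$.

Let $1\le L\le c_0/\delta$. The map $\psi\mapsto\psi^\flat$ is injective on the spectral subspace $|E|\le L\delta^2$, and on its image the quadratic form of $-L^{-2}\partial_s^2-\partial_p^2+p^2$ is at most $C\|\psi^\flat\|^2$. This separable operator has at most $C'L$ eigenvalues below $C$. By the min-max principle, $H$ has at most $C'L$ eigenvalues with $|E|\le L\delta^2$.

Since $\|{\bf W}\|\le C\delta^2$, it follows that the states with $L\delta^2<|E_n|\le c_0\delta$ contribute at most $C/L$ to (\ref{tail}). For the others we use
\[
(1-\Pi)H^{-2}\le C(H^2+\delta^2)^{-1}\le C'(\ve^2+\delta^2)^{-1}.
\]
By (\ref{Wbound}) their contribution is at most
\[
C\delta^4\sum_{\bf r}\ax^{-4}\int\frac{d^2k}{\ve^2+\delta^2}\le C\delta^4\,\delta^{-2}\,\delta^{-1}.
\]
This proves (\ref{tail}).

{\it The limiting states.} For a bounded sequence write $\psi_\delta\to\Psi$ if ${\cal J}\psi_\delta$ tends to $\Psi$ in norm and $(1-\zeta)\psi_\delta$ tends to zero. Let $\rho=i\partial_p$. For a symbol of order zero, or a bounded continuous function of $\bx$,
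\begin{equation}
\psi_\delta\to\Psi\quad\hbox{implies}\quad\Op(F)\psi_\delta\to F\big(\bk(s),\bv(s)\rho\big)\Psi .
\label{conv}
\end{equation}
This is clear for functions of $\bk$. It holds for $e^{i{\bf q}\cdot\bx}$, which translates $p$ by ${\bf q}\cdot\bv+o(1)$ and $s$ by $O(\delta)$. Superposition extends it to continuous functions of $\bx$ vanishing at infinity. Applied to a cutoff, this shows that the weight of $\psi_\delta$ at large $|\bx|$ is uniformly small, so (\ref{conv}) holds for all bounded continuous functions of $\bx$. A Fourier series in $\bk$ gives the general case.

Call a sequence in the range of $\Pi$ {\it admissible} if $N$ is bounded. By (\ref{flat}) and Rellich's theorem, $g\psi_\delta$ then has a convergent subsequence. So does $\psi_\delta$, because $\min(g^{-1},\ell)\,g\psi_\delta$ converges by (\ref{conv}) and differs from $\psi_\delta$ by at most $C/\ell$, by (\ref{loc}). Since $H\psi_\delta/\delta\to0$, the limit solves the Andreev equation
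\[
\big[p\,\tau_3+\rho\,g(\bv\rho)\,\bv\cdot\btau\big]\Psi=0,\qquad\hbox{that is,}\qquad\partial_\rho\Psi=-v\rho\,g(\bv\rho)\,\Gamma\Psi .
\]
Its normalizable solutions are
\begin{equation}
\Psi=\chi(s)\,\phi(\rho)\,\hat e(s),\qquad\hat e=2^{-1/2}\big(e^{i\vartheta/2},e^{-i\vartheta/2}\big)^{T},
\label{limitstate}
\end{equation}
where $\phi$ is given by (\ref{omega}) and $\vartheta$ is the polar angle of $\bt$. We have $\Gamma\hat e=\hat e$ and $\hat e^\dagger\partial_s\hat e=0$. The tangent turns through $\pm2\pi$ around a simple closed curve, and through zero along one period of an open curve without self-intersections. Since $\Psi$ is single valued, $\chi$ is antiperiodic in the first case and periodic in the second.

{\it The limiting operator.} Let $\Phi$ be of the form (\ref{limitstate}) with a smooth amplitude $\chi_0$. Construct $\Phi_\delta\to\Phi$ by undoing the rescaling, cutting off inside the region $\zeta=1$, and using the eigenvector $\hat e$ of $\Gamma(\bk)$ at each $\bk$. Then $\Gamma\Phi_\delta=\Phi_\delta$. Since $\phi$ is a Schwartz function, (\ref{conv}) gives $\|H\Phi_\delta\|=o(\delta)$, and we also have $Y\Phi_\delta\to(i\partial_s-\bR\cdot\bt)\Phi$.

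Let $\psi_\delta\to\Psi$ be admissible. By (\ref{apriori}), $\|\psi_\delta-P_+\hat\psi_\delta\|\le C\delta$. Therefore
\[
\langle\psi_\delta|H\Phi_\delta\rangle=\langle\hat\psi_\delta|P_+H\Phi_\delta\rangle+o(\delta^2)=\tfrac12\langle\hat\psi_\delta|\{\Gamma,H\}\Phi_\delta\rangle+o(\delta^2).
\]
Now insert (\ref{anti1}). The term with $\tau_3$ vanishes in the limit, because $\hat e^\dagger\tau_3\hat e=0$. The vector $\Op(w)Y\Phi_\delta$ converges by (\ref{conv}). The vector $Y\Op(w)\Phi_\delta$ is bounded, since $[Y,\Op(w)]$ is, and so it converges weakly to $(i\partial_s-\bR\cdot\bt)w\Phi$. Integrating over $\rho$, and using the reality of $\phi$, we find
\begin{equation}
\delta^{-2}\langle\psi_\delta|H\Phi_\delta\rangle\to\sum_j\oint ds\;\chi^*\Big[\tfrac12\{\omega,i\partial_s\}-\omega\,\bR\cdot\bt\Big]\chi_0 .
\label{weaklimit}
\end{equation}
Under the unitary substitution $\chi\mapsto\omega^{1/2}\chi$, $d\theta=ds/\omega$, the operator in brackets becomes $\hc$ with $U=0$.

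Normalized eigenvectors of $H$ with bounded $E/\delta^2$ are admissible. By (\ref{weaklimit}), their limits are eigenfunctions of $\hc$ with the limiting eigenvalues, and orthonormality is preserved. It remains to show that no eigenvalue of $\hc$ is missed. Suppose that $\hc\chi_0=\lambda\chi_0$, and put
\[
\psi_\delta=(\lambda-i)\,(H/\delta^2-i)^{-1}\,\Pi\Phi_\delta .
\]
This sequence is admissible, and $\Pi\Phi_\delta\to\Phi$ because $\|H\Phi_\delta\|=o(\delta)$. Using (\ref{weaklimit}) with arbitrary smooth test amplitudes, we see that every limit amplitude obeys $(\hc-i)\chi=(\lambda-i)\chi_0$, so that $\chi=\chi_0$. Consequently
\[
(H/\delta^2-\lambda)\psi_\delta=(\lambda-i)(\Pi\Phi_\delta-\psi_\delta)\to0 .
\]
Orthonormal eigenfunctions of $\hc$ thus give asymptotically orthonormal approximate eigenvectors of $H/\delta^2$. This proves the convergence of the eigenvalues with their multiplicities.

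Between low-lying eigenstates the commutator in (\ref{W}) is $O(\delta^3)$, since ${\bf a}=O(\delta)$ and $E_n-E_m=O(\delta^2)$. By (\ref{symbol}), the leading symbol of $\nabla_RH$ on the tube is $-\delta^2\nabla_x(g\,\bx\cdot\btau+vAy)$. Its expectation in $\hat e$ is $-\delta^2\nabla_x[(g+vA)y]$. At $\bx=\bv\rho$, where $y=0$, this equals $-\delta^2(g+vA)\bt$. Averaging with $\phi^2$ gives $-\delta^2\omega\bt$, and (\ref{Wlimit}) follows from (\ref{conv}).

{\it Several bands.} The proof of (\ref{loc}) and the estimate of the states outside $\Pi$ are unchanged when $\ve(\bk)$ is a matrix. On each tube choose a smooth normalized eigenvector $u(\bk)$ of the band $\ve_1$ that crosses zero; this is possible because the tube is an annulus. Let $H_1$ be the operator (\ref{symbol}) for that band, and put ${\cal V}=\Op(u-\tau_3\,{\bf a}\cdot\nabla_ku)$. On the tube, (\ref{product}) gives
\begin{equation}
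{\cal V}^\dagger{\cal V}=1+O(\delta^2),\qquad H{\cal V}={\cal V}H_1+\delta^2\Op(F_6)+O(\delta^3),
\label{bands}
\end{equation}
with $F_6$ of order zero and independent of $\bR$. The first-order terms cancel because $u^\dagger\nabla_ku$ is imaginary and $\nabla_k[(\ve-\ve_1)u]=0$.

For $\psi$ in the range of $\Pi$, now set $\hat\psi=\zeta{\cal V}^\dagger\psi$. By (\ref{loc}) and the adjoint of (\ref{bands}), $\|\psi-{\cal V}\hat\psi\|\le C\delta\|\psi\|$ and $\|\ax H_1\hat\psi\|\le C\delta^2N$. These bounds and (\ref{loc}) are all that was used to derive (\ref{apriori}), (\ref{flat}), and (\ref{limitstate}), so those results hold for $\hat\psi$. With the test functions ${\cal V}\Phi_\delta$, the operator in (\ref{weaklimit}) acquires the additional term
\[
U(s)=\int d\rho\;\phi^2\;\hat e^\dagger u^\dagger F_6(\bk,\bv\rho)\,\hat e .
\]
It is real: since ${\cal V}^\dagger H{\cal V}$ is Hermitian, (\ref{bands}) shows that $u^\dagger F_6$ is Hermitian where $\ve_1=0$. Finally $u^\dagger(\nabla_k\ve)u=\bv$, so (\ref{Wlimit}) is unchanged. This completes the proof.

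\end{document}
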